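\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{algorithm}[theorem]{Algorithm}

\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title{Correctable Erasure Patterns of Product and Extended Product Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The problem of deciding whether an erasure pattern can be corrected by some product code with $v$ parities per column, $h$ parities per row and $g$ extra parities is classified for all $v$ and $h$. A deterministic polynomial time algorithm and an exact formula are given for $v=h=2$, the first case in which counting parities does not suffice. The algorithm also computes the rank function of the rank-two matrix completion matroid. The main step is a proof that, for $v=h=2$, a product of array codes corrects no more patterns than a product of scalar codes. It is also shown that one more parity changes the nature of the problem: for $v=2$ and $h=3$, and hence in all the remaining cases, it is equivalent to computing the rank of an arbitrary symbolic matrix.
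\end{abstract}

\section{Introduction}
\label{intro}

Storage systems often arrange their symbols in an $m\times n$ array and protect them in both directions. A few lost symbols are then rebuilt inside one row or one column, while larger failures call for all the parities at once. Blaum and Hetzler~\cite{bh} denote by $EP(m,v;n,h;g)$, and call an Extended Product (EPC) code, a product code with $v$ parities in each column and $h$ in each row to which $g$ extra parities have been added. They study the minimum distance of these codes. They also observe that the minimum distance is a poor guide to the number of failures that a system survives, and that row-column decoding misses some correctable patterns. Behind both observations lies a basic question: which erasure patterns can be corrected at all?

The question was posed by Gopalan et al.~\cite{ghk}. A code that corrects every pattern correctable by some code with the same parameters, over a field of the same characteristic, is called Maximally Recoverable (MR). Such codes exist over large fields, and the extra parities do not affect the difficulty of describing their correctable patterns~\cite{hpyw}. When $v=1$ or $h=1$, it suffices to compare erasures with parities in each subarray~\cite{ghk}. This condition, known as regularity, can be checked in polynomial time~\cite{bgm}.

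Regularity is not sufficient for $v=h=2$, that is, for a product of two RAID~6 codes~\cite{knn,hpyw}. Brakensiek, Dhar, Gao, Gopi and Larson~\cite{bdggl} identified the general problem with the bipartite rigidity of Kalai, Nevo and Novik~\cite{knn}, and the case $v=h$ with generic completion of matrices of rank $v$~\cite{sc}. For rank two, Bernstein~\cite{be} described the independent patterns by the existence of a certain orientation of a bipartite graph. His description certifies that a pattern is correctable. It gives neither an efficient algorithm nor a certificate that a pattern is uncorrectable. Both are stated as open problems in~\cite{bdggl}; see also the survey~\cite{bg}.

Two conditional answers have been proposed. A conjecture of Jackson and Tanigawa~\cite{jt} would supply the missing certificate. Brakensiek, Chen, Dhar and Zhang~\cite{bcdz} gave a deterministic test, based on a product of folded Reed-Solomon codes, that accepts every correctable pattern. They showed that it rejects the other patterns if a conjecture of Mason on products of matroids holds. By a result of Tyomkyn~\cite{ty1}, it would also be enough to know that the matroid computed by the test is linearly representable. However, the conjectures of Mason and of Jackson and Tanigawa have now been disproved~\cite{ty2}.

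We settle the case $v=h=2$ unconditionally. We compute in deterministic polynomial time the least number of extra parities needed to correct a given pattern, and we give a formula for this number that repairs the regularity condition. The algorithm is essentially the test of~\cite{bcdz}. The new ingredient is the theorem that makes it correct: with two parities per row and per column, replacing the component codes by array codes never makes an uncorrectable pattern correctable.

We then show that $v=h=2$ is the boundary. Already for $v=2$ and $h=3$, erasure patterns can simulate any linear system with symbolic coefficients. The result is a complete classification. For $v,h\geq 1$, the problem is solvable in deterministic polynomial time if $(v-1)(h-1)\leq 1$. Otherwise it is equivalent to Edmonds' problem~\cite{ed}, a central open problem in derandomization.

The rest of the paper is organized in two main sections. Section~\ref{two} contains the theorem on array codes, the algorithm and the formula for $v=h=2$. Section~\ref{more} contains the simulation of linear systems and the classification. Conclusions follow in Section~\ref{concl}.

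\section{Product Codes with Two Parities per Row and per Column}
\label{two}

In Subsection~\ref{defs} we define the deficiency of an erasure pattern. In Subsection~\ref{arrays} we prove that array codes cannot lower it when $v=h=2$. Subsection~\ref{comp} derives the algorithm from this fact, and Subsection~\ref{form} derives the formula.

\subsection{Definition of the Deficiency of an Erasure Pattern}
\label{defs}

An erasure pattern is a set $E$ of locations $(i,j)$, where $0\leq i<m$ and $0\leq j<n$. A linear code corrects $E$ if and only if no non-zero codeword is supported in $E$.

\begin{definition}
\label{defnu}
Fix a prime field $F_0$. Let $u_0,\ldots,u_{m-1}$ be vectors of length $v$ and $w_0,\ldots,w_{n-1}$ vectors of length $h$, whose entries are independent indeterminates. The {\em generic product code} consists of the arrays $(c_{i,j})$ over $F_0(u,w)$ such that
\begin{equation}
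\label{generic}
\sum_i c_{i,j}u_i=0\quad\mbox{for each }j,\qquad
\sum_j c_{i,j}w_j=0\quad\mbox{for each }i.
\end{equation}
The {\em deficiency} $\nu(E)$ is the dimension of the space of codewords supported in $E$.
\end{definition}

Giving values to the indeterminates cannot decrease this dimension, and suitable values in a large field preserve it for all $E$ at once. An extra parity lowers the dimension by at most one, and a suitable one lowers it by exactly one unless it is already zero. Hence, as in~\cite{hpyw},
\begin{equation}
\label{mr}
\mbox{an MR $EP(m,v;n,h;g)$ code corrects $E$}\quad\Longleftrightarrow\quad\nu(E)\leq g.
\end{equation}

Let $H_E$ consist of the columns indexed by $E$ of the coefficient matrix of~(\ref{generic}). Its rank is $|E|-\nu(E)$. Thus, every maximal subset of $E$ of deficiency zero has $|E|-\nu(E)$ elements, and $\nu(E)$ can be computed greedily by $|E|$ tests for deficiency zero.

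\begin{example}
\label{ex5}
Let $v=h=2$. A $3\times 3$ block has deficiency one, since each component code has a one-dimensional subcode supported in three given coordinates. Consider next the following pattern from~\cite{knn,hpyw}, where $\times$ marks an erasure:
$$
\begin{array}{|c|c|c|c|c|}
\hline
\times&\times&\times&&\\ \hline
\times&\times&\times&&\\ \hline
\times&\times&&\times&\times\\ \hline
&&\times&\times&\times\\ \hline
&&\times&\times&\times\\ \hline
\end{array}
$$
No subarray has more erasures than independent parities. Still, some non-zero combination of the codewords on the two $3\times 3$ blocks vanishes at the center, so the pattern is uncorrectable.
\end{example}

For the rest of this section, $v=h=2$. We quote one result, due to Bernstein~\cite{be} in characteristic 0 and extended to all characteristics in~\cite{bdggl}: $\nu(E)=0$ if and only if the bipartite graph with edge set $E$ has an orientation with no directed cycle and no alternating cycle. In particular, $\nu(E)$ does not depend on $F_0$. Our proofs use this fact only to pass from characteristic 0 to the other characteristics.

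\subsection{Array Codes as Component Codes}
\label{arrays}

In an array code, like the ones in~\cite{br}, the symbols are vectors and the coefficients are matrices. In a product of two such codes the symbols are themselves matrices.

\begin{definition}
\label{defarray}
Let $F$ be a field, $P_0,\ldots,P_{m-1}$ matrices of size $D\times d$ and $Q_0,\ldots,Q_{n-1}$ matrices of size $D'\times d'$ over $F$. The code ${\cal C}(P,Q)$ consists of the $m\times n$ arrays of symbols $c_{i,j}\in F^{d\times d'}$ such that
\begin{equation}
\label{arraycode}
\sum_i P_ic_{i,j}=0\quad\mbox{for each }j,\qquad
\sum_j c_{i,j}Q_j^{\top}=0\quad\mbox{for each }i.
\end{equation}
\end{definition}

Two parity symbols per row and per column correspond to $D=2d$ and $D'=2d'$. The following is our main theorem.

\begin{theorem}
\label{main}
Let $D=2d$ and $D'=2d'$. For any field $F$, any matrices $P_i$ and $Q_j$ and any pattern $E$, the codewords of ${\cal C}(P,Q)$ supported in $E$ form a space of dimension at least $dd'\,\nu(E)$ over $F$.
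\end{theorem}

The idea is that a dependency in $H_E$ comes from an algebraic relation among the entries of a matrix of rank two. We will show that each such relation survives, as a power series, when the variables no longer commute. Expansions in noncommuting variables around a commutative point are a standard device (see, for instance,~\cite{ka}). Our use of valuations was suggested by the tropical argument of~\cite{be}.

We work over $\Q$. Denote by $z_l$ the $2m+2n$ indeterminates $u_{i,s}$ and $w_{j,s}$, where $s=1,2$, and let $K=\Q(z)$. For $e=(i,j)\in E$, let
$$a_e=u_{i,1}w_{j,1}+u_{i,2}w_{j,2}.$$
The Jacobian matrix $J=(\partial a_e/\partial z_l)$ is the transpose of $H_E$, so its rank is $r=|E|-\nu(E)$. Choose an invertible $r\times r$ submatrix $J_{B,S}$, where $B\subseteq E$, and let $T$ index the variables outside $S$. By the Jacobian criterion, the $a_b$, $b\in B$, together with the $z_t$, $t\in T$, form a transcendence basis of $K$. Let $\partial_t$ be the derivation of $K$ that sends $z_t$ to 1 and the other members of this basis to 0. Let $K_1$ consist of the elements of $K$ that are algebraic over $\Q(a_b:b\in B)$. Then every $a_e$ is in $K_1$, and every $\partial_t$ vanishes on $K_1$.

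Introduce noncommuting variables $Z_l$, written $U_{i,s}$ or $W_{j,s}$ according to the type of $z_l$. Let $K\nc{Z}$ be the ring of formal power series in them, the elements of $K$ commuting with everything. Substitutions and derivations are always applied term by term. For $e=(i,j)\in E$, define
\begin{equation}
\label{Ae}
A_e=\sum_{s=1}^{2}(u_{i,s}+U_{i,s})(w_{j,s}+W_{j,s}).
\end{equation}
Put $Y_b=A_b-a_b$ for $b\in B$ and $Y_t=Z_t$ for $t\in T$. These series have no constant terms, and their linear parts are a basis of the linear forms in $Z$. Solving for $Z$ degree by degree, we see that they are a new set of free variables, i.e., $K\nc{Z}=K\nc{Y}$. So, there is a unique expansion
\begin{equation}
\label{Phi}
A_e=\Phi_e(Y)=\sum_{k\geq 0}\Phi_e^{(k)}(Y),
\end{equation}
where $\Phi_e^{(k)}$ is a homogeneous noncommutative polynomial of degree $k$ over $K$. Our goal is to show that no $Y_t$ occurs in it.

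\begin{example}
\label{ex3}
Let $E$ be the block $\{0,1,2\}\times\{0,1,2\}$ and $B=E-\{(2,2)\}$. Then
$$
A_{2,2}=\begin{pmatrix}A_{2,0}&A_{2,1}\end{pmatrix}
\begin{pmatrix}A_{0,0}&A_{0,1}\\A_{1,0}&A_{1,1}\end{pmatrix}^{-1}
\begin{pmatrix}A_{0,2}\\A_{1,2}\end{pmatrix},
$$
so $\Phi_{2,2}$ involves only the $Y_b$. For a general pattern, $a_e$ is merely an algebraic function of the $a_b$, and no such expression is at hand.
\end{example}

Let $\theta$ be one more noncommuting variable. For $t\in T$, let $D_t:K\nc{Z}\to K\nc{Z,\theta}$ be the $K$-linear derivation that sends $Y_t$ to $\theta$ and the other $Y$ variables to 0. It sends a word in $Y$ to the sum of the words obtained by changing one occurrence of $Y_t$ into $\theta$. Different words give disjoint sets of words, so $D_t\Phi=0$ if and only if $Y_t$ does not occur in $\Phi$.

We call a series in $Z$ and $\theta$ {\em separated} if each of its words has the form $\alpha\theta\beta$, where $\alpha$ is a word in the $U$ variables and $\beta$ is a word in the $W$ variables. Either of them may be empty.

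\begin{lemma}
\label{identities}
Let $t\in T$ and $e\in E$.
\begin{enumerate}
\item The series $D_tA_e$ and all the series $D_tZ_l$ are separated.
\item For $k\geq 0$, setting $\theta=1$ in $D_t\Phi_e^{(k+1)}$ gives $\partial_t\Phi_e^{(k)}$, where $\partial_t$ acts on the coefficients.
\end{enumerate}
\end{lemma}

\pf By~(\ref{Ae}), for $e=(i,j)$,
\begin{equation}
\label{DA}
D_tA_e=\sum_l J_{e,l}\,D_tZ_l+\sum_{s=1}^2\left((D_tU_{i,s})\,W_{j,s}+U_{i,s}\,(D_tW_{j,s})\right).
\end{equation}
The left hand side is zero for $e\in B$, and $D_tZ_l\in\{0,\theta\}$ for $l\in T$. Since $J_{B,S}$ is invertible, (\ref{DA}) determines the $D_tZ_l$ with $l\in S$ degree by degree. Their parts of degree one are multiples of $\theta$. Each later part is a $K$-linear combination of earlier parts, multiplied by a $U$ variable on the left or by a $W$ variable on the right. These operations preserve separated series. So every $D_tZ_l$ is separated and, by~(\ref{DA}), so is every $D_tA_e$.

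For the second part, let $\Delta$ be the derivation of $K\nc{Z}$ that acts as $\partial_t$ on $K$ and sends $Z_l$ to $-\partial_tz_l$. It lowers degrees by at most one, so it is well defined on series. It annihilates each $z_l+Z_l$, hence each $A_e$. Therefore $\Delta Y_b=-\partial_ta_b=0$ for $b\in B$. Also, $\Delta Y_t=-1$ and $\Delta Y_{t'}=0$ for $t'\in T-\{t\}$. Applying $\Delta$ to~(\ref{Phi}) gives
$$0=\partial_t\Phi_e-(D_t\Phi_e)\big|_{\theta=1},$$
and we compare the terms of degree $k$ in $Y$. \qed

\begin{lemma}
\label{lift}
For each $e\in E$, the series $\Phi_e$ involves only the variables $Y_b$, $b\in B$, and its coefficients are in $K_1$.
\end{lemma}

\pf We prove both claims for $\Phi_e^{(k)}$ by induction on $k$. They hold for $\Phi_e^{(0)}=a_e$. Assume that they hold up to degree $k$.

{\em Step 1: no $Y_t$ occurs in $\Phi_e^{(k+1)}$.} Let $G(Y,\theta)=D_t\Phi_e^{(k+1)}$, and let $L$ be the list of linear parts of the $Y$ variables. By induction, $D_t$ annihilates $\Phi_e^{(0)},\ldots,\Phi_e^{(k)}$. So, the part of degree $k+1$ of $D_tA_e$, as a series in $Z$ and $\theta$, is $G(L,\theta)$. By Lemma~\ref{identities}, $G(L,\theta)$ is separated and
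$$G(Y,1)=\partial_t\Phi_e^{(k)}=0,$$
since the coefficients of $\Phi_e^{(k)}$ are in $K_1$. Hence $G(L,1)=0$. A separated word $\alpha\theta\beta$ can be recovered from $\alpha\beta$, so setting $\theta=1$ is injective on separated polynomials. Thus $G(L,\theta)=0$. Since $L$ is an invertible linear change of variables, $G=0$.

{\em Step 2: the coefficients of $\Phi_e^{(k+1)}$ are in $K_1$.} Assume that some coefficient $c$ is not. Extend the $a_b$ and $c$ to a transcendence basis of $K$, and let $\Omega$ be an algebraic closure of the field generated by the members of this basis other than $c$. By the Newton-Puiseux theorem, we may regard $K$ as a subfield of a field of Laurent series $\Omega((\tau))$, where $c=\tau^{-N}$ for some $N\geq 1$. Then $K_1\subseteq\Omega$, and $c$ is not in the ring ${\cal O}=\Omega[[\tau]]$.

For $b\in B$, extend $\partial/\partial a_b$ to $\Omega$, and let it act on $\Omega((\tau))$ coefficient by coefficient. This gives a derivation $\delta_b$ such that $\delta_bf/f\in{\cal O}$ for every $f\neq 0$. Take new noncommuting variables $X_b$, $b\in B$, and for $f\in\Omega((\tau))$ write
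\begin{equation}
\label{bracket}
[f]=f+\sum_{b\in B}(\delta_bf)X_b .
\end{equation}
The map $f\mapsto[f]$ is additive, and $[f]/f$ has coefficients in ${\cal O}$ when $f\neq 0$.

Define $\lambda_i,x_i,\mu_j,y_j\in K$ by $u_i=(\lambda_ix_i,\lambda_i)$ and $w_j=(\mu_j,-y_j\mu_j)$. Then
\begin{equation}
\label{factor}
a_{i,j}=\lambda_i\,(x_i-y_j)\,\mu_j .
\end{equation}
Let $\psi:K\nc{Z}\to\Omega((\tau))\nc{X}$ be the substitution given by
$$
u_{i,1}+U_{i,1}\mapsto[\lambda_i][x_i],\quad
u_{i,2}+U_{i,2}\mapsto[\lambda_i],\quad
w_{j,1}+W_{j,1}\mapsto[\mu_j],\quad
w_{j,2}+W_{j,2}\mapsto-[y_j][\mu_j].
$$
It is well defined because the constant terms agree. By additivity, for each $(i,j)\in E$,
$$
\psi(A_{i,j})=[\lambda_i]\,[x_i-y_j]\,[\mu_j]
=a_{i,j}\cdot\frac{[\lambda_i]}{\lambda_i}\cdot\frac{[x_i-y_j]}{x_i-y_j}\cdot\frac{[\mu_j]}{\mu_j}.
$$
Since $a_{i,j}\in\Omega$, this polynomial has coefficients in ${\cal O}$. By the Leibniz rule, its linear part is $\sum_b(\delta_ba_{i,j})X_b$. In particular, $\psi(Y_b)$ is $X_b$ plus terms of higher degree with coefficients in ${\cal O}$. So, the substitution $X_b\mapsto\psi(Y_b)$ has an inverse $\chi$, which also has coefficients in ${\cal O}$, and $\chi(\psi(A_e))\in{\cal O}\nc{X}$.

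On the other hand, $\chi(\psi(Y_b))=X_b$ and, by Step 1, the $Y_t$ occur in $\Phi_e$ only in degrees $k+2$ and higher. Hence the part of degree $k+1$ of $\chi(\psi(A_e))$ is $\Phi_e^{(k+1)}(X)$. It follows that $c\in{\cal O}$, a contradiction. \qed

The factorization~(\ref{factor}) is the only point of this argument that requires the common number of parities to be two.

\medskip
\noindent{\bf Proof of Theorem~\ref{main}: }
Write $P_i^{\top}=({\bf u}_{i,1},{\bf u}_{i,2})$ and $Q_j^{\top}=({\bf w}_{j,1}^{\top},{\bf w}_{j,2}^{\top})$ in square blocks. The transpose of the system~(\ref{arraycode}), restricted to $E$, is the system
\begin{equation}
\label{transposed}
\sum_{s=1}^2\left(p_{i,s}{\bf w}_{j,s}+{\bf u}_{i,s}q_{j,s}\right)=0\quad\mbox{for }(i,j)\in E
\end{equation}
in $2m+2n$ unknown $d\times d'$ matrices $p_{i,s}$ and $q_{j,s}$. We have to show that its rank is at most $dd'r$. Its minors are polynomials with integer coefficients in the entries of the blocks. So, it suffices to treat one choice of blocks whose entries are algebraically independent over $\Q$.

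Replace each $U_{i,s}$ by a $d\times d$ matrix and each $W_{j,s}$ by a $d'\times d'$ matrix of new commuting indeterminates, and take ${\bf u}_{i,s}=u_{i,s}I+U_{i,s}$ and ${\bf w}_{j,s}=w_{j,s}I+W_{j,s}$. If we also replace $\theta$ by a constant $d\times d'$ matrix $\Theta$, every separated series becomes a $d\times d'$ matrix of ordinary power series. This evaluation respects multiplication by $U_{i,s}$ on the left and by $W_{j,s}$ on the right.

By Lemma~\ref{lift}, $D_tA_e=0$ for all $e\in E$ and $t\in T$. Hence, by~(\ref{DA}), the values of $D_tU_{i,s}$ and $D_tW_{j,s}$ are a solution $p_{i,s}$, $q_{j,s}$ of~(\ref{transposed}). In this solution, the unknown indexed by $t$ equals $\Theta$, and the other unknowns indexed by $T$ are zero. Letting $t$ and $\Theta$ vary, we obtain $dd'|T|$ solutions that are linearly independent over the field of fractions of the power series ring. The rank is therefore at most $dd'(2m+2n-|T|)=dd'r$. \qed

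\subsection{Computation of the Deficiency}
\label{comp}

Following~\cite{bcdz}, we now use explicit array codes that have slightly more than two parities and are at least as good as the generic code. Let $d,\kappa\geq 1$ and $D=2d+\kappa$, and let $\gamma$ be a non-zero element of $F$ of order at least $mD$ (possibly infinite). For $0\leq i<m$, let $P_i(d,\kappa)$ be the $D\times d$ matrix of multiplication by
\begin{equation}
\label{fi}
f_i(x)=\prod_{l=0}^{D-d-1}\left(x-\gamma^{iD+l}\right),
\end{equation}
viewed as a map from polynomials of degree less than $d$ to polynomials of degree less than $D$. The next lemma is a form of the subspace design property of Guruswami and Kopparty~\cite{gk}, as applied in~\cite{bcdz}. We include the short proof.

\begin{lemma}
\label{design}
Let $V_0,\ldots,V_{m-1}$ be subspaces of $F^N$ such that $\sum_i\dim V_i\leq\kappa$ and
\begin{equation}
\label{hall}
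\sum_i\dim(V_i\cap A)\leq 2\dim A\quad\mbox{for every subspace }A\subseteq F^N.
\end{equation}
Let $P_i=P_i(d,\kappa)$, and let $C_i$ be a $d\times N$ matrix whose rows are in $V_i$. If $\sum_iP_iC_i=0$, then every $C_i$ is zero.
\end{lemma}

\pf Let $\rho_i$ be the rank of $C_i$, and assume that $\rho=\sum_i\rho_i>0$. Let $A$ be the sum of the row spaces of the $C_i$. By~(\ref{hall}), $\dim A\geq\rho/2$. The column space $M_i$ of $P_iC_i$ is a $\rho_i$-dimensional space of multiples of $f_i$. The map $F^N\to\bigoplus_iM_i$ sending $\xi$ to $(P_iC_i\xi)_i$ has rank $\dim A$, and the components of each image add up to zero. Hence the dimension $k$ of $M=\sum_iM_i$ satisfies
$$1\leq k\leq\rho-\dim A\leq\rho/2\leq\kappa/2.$$

Take a basis $\phi_0,\ldots,\phi_{k-1}$ of $M$ consisting of monic polynomials of distinct degrees, and consider $\det(\phi_s(\gamma^tx))_{0\leq s,t<k}$. This polynomial has degree at most $k(D-1)$. It is non-zero, since its leading coefficient is a Vandermonde determinant in the distinct elements $\gamma^{\deg\phi_s}$. At $x=\gamma^{iD+l}$, where $0\leq l\leq D-d-k$, the matrix has corank at least $\rho_i$ by~(\ref{fi}), so the determinant has a zero of multiplicity at least $\rho_i$. Counting zeros,
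$$2k(D-d-k+1)\leq\rho(D-d-k+1)\leq k(D-1).$$
This gives $D\leq 2d+2k-3<2d+\kappa$, a contradiction. \qed

We will verify~(\ref{hall}) by the following remark. Assume that, over some extension of $F$, there are vectors $x_i$ of length two such that the map $(c_i)\mapsto\sum_ix_i\otimes c_i$ is injective on $\bigoplus_iV_i$. Then~(\ref{hall}) holds, because this map sends $\bigoplus_i(V_i\cap A)$ into a space of dimension $2\dim A$.

\begin{algorithm}
\label{alg}
Given a pattern $E$ in an $m\times n$ array, proceed as follows:
\begin{enumerate}
\item Let $\kappa'=mn$, $d'=3m\kappa'$, $\kappa=mnd'$ and $d=3n\kappa$.
\item Choose a field $F$ with an element $\gamma$ of order at least $\max\{m(2d+\kappa),\,n(2d'+\kappa')\}$. For instance, take a field of characteristic 2 and of polynomial size, or $\Q$ with $\gamma=2$.
\item Let $P_i=P_i(d,\kappa)$ for $0\leq i<m$, and $Q_j=P_j(d',\kappa')$ for $0\leq j<n$.
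\item By Gaussian elimination, compute the dimension $N(E)$ of the space of codewords of ${\cal C}(P,Q)$ supported in $E$. Output $\lceil N(E)/(dd')\rceil$.
\end{enumerate}
\end{algorithm}

\begin{theorem}
\label{correct}
Algorithm~\ref{alg} outputs $\nu(E)$ in deterministic time polynomial in $m$ and $n$. Hence, it decides whether an MR $EP(m,2;n,2;g)$ code corrects $E$.
\end{theorem}

\pf All the matrices have polynomial size, and so do their entries. It suffices to prove that
\begin{equation}
\label{sandwich}
\left(\nu(E)-\tfrac23\right)dd'\;\leq\;N(E)\;\leq\;\nu(E)\,dd'.
\end{equation}

Deleting the last $\kappa$ rows of each $P_i$ and the last $\kappa'$ rows of each $Q_j$ removes $n\kappa d'+m\kappa'd=\frac23dd'$ scalar equations from~(\ref{arraycode}). Theorem~\ref{main} applies to the remaining ones, and gives the left inequality.

For the right inequality, take $B\subseteq E$ with $\nu(B)=0$ and $|E-B|=\nu(E)$. It is enough to show that $N(B)=0$. We replace the generic component codes one at a time.

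First, let $V_j\subseteq F(u)^m$ consist of the words of the generic column code supported in column $j$ of $B$. Their dimensions add up to at most $\kappa'$. Since $\nu(B)=0$, the remark above, with the vectors $w_j$, gives~(\ref{hall}). Apply Lemma~\ref{design} to the matrices $Q_j$. We conclude that no non-zero array of symbols $c_{i,j}\in F(u)^{1\times d'}$ supported in $B$ satisfies
$$\sum_iu_i\otimes c_{i,j}=0\quad\mbox{for each }j,\qquad\sum_jc_{i,j}Q_j^{\top}=0\quad\mbox{for each }i.$$

Next, let $V'_i\subseteq F^{nd'}$ consist of the rows of symbols $c_{i,j}\in F^{1\times d'}$ that are supported in row $i$ of $B$ and satisfy $\sum_jc_{i,j}Q_j^{\top}=0$. Their dimensions add up to at most $\kappa$. By the previous paragraph and the remark, now with the vectors $u_i$, they satisfy~(\ref{hall}). Row $i$ of a codeword of ${\cal C}(P,Q)$ supported in $B$ is a $d\times nd'$ matrix $C_i$ whose rows are in $V'_i$, and $\sum_iP_iC_i=0$. By Lemma~\ref{design}, the codeword is zero. \qed

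For $m,n\geq 2$, the entries in $E$ of a generic complex matrix of rank two determine it up to finitely many choices if and only if $J$ has rank $2m+2n-4$~\cite{sc,be}. Together with Bernstein's theorem, this gives the following.

\begin{corollary}
\label{completion}
It can be decided in deterministic polynomial time whether a given set of entries of a generic matrix of rank two has finitely many completions of rank two, and whether a given bipartite graph has an orientation with no directed cycle and no alternating cycle.
\end{corollary}

\subsection{A Formula for the Deficiency}
\label{form}

Let ${\cal R}\subseteq F_0(w)^n$ be the generic row code, defined by $\sum_jc_jw_j=0$. Given a pattern $E$ and a linear subcode $A\subseteq{\cal R}$, denote by $A(i)$ the space of words of $A$ supported in the erased locations of row $i$.

\begin{theorem}
\label{formula}
For $v=h=2$ and every pattern $E$,
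\begin{equation}
\label{eqformula}
\nu(E)=\max_{A\subseteq{\cal R}}\left(\sum_{i=0}^{m-1}\dim A(i)\;-\;2\dim A\right).
\end{equation}
\end{theorem}

\pf Denote by $\epsilon(A)$ the expression in parentheses and by $\mu\geq 0$ its maximum. On the arrays whose row $i$ is in $A(i)$ for each $i$, the vertical parities impose at most $2\dim A$ independent equations. So $\nu(E)\geq\mu$. We prove the reverse inequality by induction on $\mu$.

If $\mu=0$, the spaces $V_i={\cal R}(i)$ satisfy~(\ref{hall}). Apply Lemma~\ref{design} over $F_0(w)$, with $\gamma$ one of the indeterminates, $\kappa=mn$ and $d=n\kappa+1$. It shows that the code ${\cal C}(P,Q)$ with $P_i=P_i(d,\kappa)$, $d'=1$ and $Q_j=w_j$ has no non-zero codeword supported in $E$. Deleting the last $\kappa$ rows of each $P_i$ removes $n\kappa$ equations. By Theorem~\ref{main}, $d\,\nu(E)\leq n\kappa<d$, so $\nu(E)=0$.

Assume that $\mu>0$. Since $\epsilon(A+A')+\epsilon(A\cap A')\geq\epsilon(A)+\epsilon(A')$, the subcodes attaining the maximum are closed under intersection. Let $A_0$ be the smallest one. Some $A_0(i)$ contains a word with a non-zero entry, say in coordinate $j$. Removing $(i,j)$ from $E$ lowers $\epsilon(A)$ by one for every $A\supseteq A_0$, and raises it for no $A$. So the maximum becomes $\mu-1$, while the deficiency drops by at most one. By induction, $\nu(E)\leq\mu$. \qed

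If $A$ is restricted to the subcodes consisting of all the words supported in a given set of columns, the inequalities $\epsilon(A)\leq 0$ are the regularity condition of~\cite{ghk}. Theorem~\ref{formula} says that this condition becomes exact once all subcodes are allowed. The right hand side of~(\ref{eqformula}) is the expression that describes noncommutative rank~\cite{fr}; for a general symbolic matrix it is only a lower bound on the corank.

\begin{example}
In Example~\ref{ex5}, let $A$ be spanned by the two words of ${\cal R}$ with supports $\{0,1,2\}$ and $\{2,3,4\}$. The first serves rows 0 and 1, the second serves rows 3 and 4, and a combination of both serves row 2. Hence $\epsilon(A)=5-4=1$.
\end{example}

\section{Product Codes with More Parities and Complexity Issues}
\label{more}

In Subsection~\ref{simul} we show that patterns with $v=2$ and $h=3$ simulate arbitrary linear systems. In Subsection~\ref{class} we deduce the classification for all $v$ and $h$. The prime field $F_0$ is arbitrary but fixed.

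\subsection{Simulation of Linear Systems by Erasure Patterns}
\label{simul}

A {\em symbolic matrix} is a matrix whose entries are polynomials of degree at most one, with integer coefficients, in commuting indeterminates $y_k$. {\em Edmonds' problem}~\cite{ed} is to compute its rank over $F_0(y)$.

\begin{theorem}
\label{universal}
Let $v=2$ and $h=3$. Given a symbolic matrix $M$, one can construct in polynomial time a pattern $E$ in an $m\times n$ array, not depending on $F_0$, such that
\begin{equation}
\label{equniv}
\nu(E)=|E|-(3m+2n-6)+\dim\ker M.
\end{equation}
\end{theorem}

\pf Up to signs, the transpose of $H_E$ is the matrix of the system
\begin{equation}
\label{dual}
p_i\cdot w_j=u_i\cdot q_j\quad\mbox{for }(i,j)\in E,
\end{equation}
with an unknown vector $p_i$ of length 3 for each row and an unknown vector $q_j$ of length 2 for each column. Its solution space has dimension $3m+2n-|E|+\nu(E)$. Any two of the $u_i$ and any three of the $w_j$ are linearly independent. We may rescale any $u_i$ together with $p_i$, and any $w_j$ together with $q_j$. We build $E$ from the following pieces, naming rows and columns as they are introduced.

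{\em The base.} Let the indeterminates of $M$ be $y_5,\ldots,y_N$. Take two rows $0$ and $0'$ and columns $1,\ldots,N$, and erase all their intersections. Each $3\times 2$ matrix $\Gamma$ gives a solution $p_i=\Gamma u_i$, $q_j=\Gamma^{\top}w_j$ of~(\ref{dual}), whatever $E$ is. Every solution is uniquely the sum of one of these and of one with $p_0=p_{0'}=0$. From now on we assume $p_0=p_{0'}=0$, and we have to make the dimension of the remaining solution space equal to $\dim\ker M$. The base erasures say that $q_1=\cdots=q_N=0$. We rescale so that
\begin{equation}
\label{frame}
w_4=w_1+w_2+w_3,\qquad w_k=w_1+y_kw_2+y'_kw_3\quad\mbox{for }5\leq k\leq N.
\end{equation}
The coefficients $y_k$ are algebraically independent, so we identify them with the indeterminates of $M$. We also put $y_4=1$.

{\em Nodes.} A node $a$ consists of two new rows $a$ and $a'$ and three new columns, each column being erased in rows $0$, $a$ and $a'$. Rescale so that $u_a+u_{a'}=u_0$. For each new column $j$, the three equations are solvable for $q_j$ if and only if $(p_a+p_{a'})\cdot w_j=0$, and then $q_j$ is unique. So a node adds one free vector $p_a$, with $p_{a'}=-p_a$. For a base column $k$, erasing $(a,k)$ imposes the equation
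\begin{equation}
\label{ground}
p_a\cdot w_k=0.
\end{equation}

{\em Half-links.} Given two different nodes $a$ and $b$ and a base column $k$, add three new columns $j$, $j'$ and $j''$ and two new rows. Erase column $j$ in rows $a$ and $b$, columns $j'$ and $j''$ in rows $a'$ and $b'$, and both new rows in columns $k$, $j$, $j'$ and $j''$:
$$
\begin{array}{c|c|c|c|c|}
\multicolumn{1}{c}{}&\multicolumn{1}{c}{k}&\multicolumn{1}{c}{j}&\multicolumn{1}{c}{j'}&\multicolumn{1}{c}{j''}\\ \cline{2-5}
a&&\times&&\\ \cline{2-5}
b&&\times&&\\ \cline{2-5}
a'&&&\times&\times\\ \cline{2-5}
b'&&&\times&\times\\ \cline{2-5}
\mbox{new}&\times&\times&\times&\times\\ \cline{2-5}
\mbox{new}&\times&\times&\times&\times\\ \cline{2-5}
\end{array}
$$
Rescale the new columns so that $w_j+w_{j'}+w_{j''}=w_k$. The first four rows determine $q_j$, $q_{j'}$ and $q_{j''}$. Since $q_k=0$, the equations of the two new rows are solvable if and only if $q_j+q_{j'}+q_{j''}=0$, and then their solution is unique. Now,
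$$
u_{a'}\cdot(q_j+q_{j'}+q_{j''})=(u_0\cdot q_j-p_a\cdot w_j)-p_a\cdot(w_{j'}+w_{j''})=u_0\cdot q_j-p_a\cdot w_k,
$$
and similarly for $b$. Write $u_0=\alpha u_a+\beta u_b$, where $\alpha,\beta\neq 0$. Since $u_{a'}$ and $u_{b'}$ are independent, the half-link imposes exactly the two equations
\begin{equation}
\label{half}
p_a\cdot w_k\;=\;p_b\cdot w_k\;=\;(\alpha p_a+\beta p_b)\cdot w_j .
\end{equation}

{\em Links.} Given nodes $a$ and $b$ and a base column $k$, add a new node $c$ and join it to both $a$ and $b$ by half-links on column $k$. Let $j_1$ and $j_2$ be the columns that play the role of $j$ in them. By~(\ref{half}), the resulting equations say that $p_a\cdot w_k=p_b\cdot w_k$, and they prescribe $p_c\cdot w_k$, $p_c\cdot w_{j_1}$ and $p_c\cdot w_{j_2}$ as linear functions of $p_a$ and $p_b$. There is exactly one vector $p_c$ with these three values. So, a link determines all of its new unknowns and imposes only the equation
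\begin{equation}
\label{link}
p_a\cdot w_k=p_b\cdot w_k.
\end{equation}

{\em Arithmetic.} The last step is in the style of von Staudt's constructions. Introduce a new unknown for each intermediate result in the computation of $M\xi$, obtaining integer multiples by repeated doubling. This turns $M\xi=0$ into a system of polynomial size, with a solution space of the same dimension, whose equations have the forms
$$\xi_a=0\qquad\mbox{and}\qquad\xi_a+y_k\xi_b=\xi_c\quad(4\leq k\leq N).$$
Indeed, these forms express sums, negatives and products by $y_k$.

For each unknown $\xi_a$ take a node $a$, and impose~(\ref{ground}) for columns 2 and 3. We identify $\xi_a$ with the remaining coordinate $p_a\cdot w_1$. By~(\ref{frame}), $p_a\cdot w_k=\xi_a$ for all $k\geq 4$. The equation $\xi_a=0$ is~(\ref{ground}) for column 1.

For each equation $\xi_a+y_k\xi_b=\xi_c$, take two new nodes $e$ and $f$. Impose~(\ref{ground}) on $f$ for columns 1 and 3, and link $f$ to $b$ on column 4. This determines $p_f$, and gives $p_f\cdot w_2=\xi_b$. Impose~(\ref{ground}) on $e$ for column 3, link $e$ to $a$ on column 1, and link $e$ to $f$ on column 2. This determines $p_e$, and gives $p_e\cdot w_k=\xi_a+y_k\xi_b$. A link from $e$ to $c$ on column $k$ now imposes the desired equation.

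The solutions of~(\ref{dual}) with $p_0=p_{0'}=0$ thus form a space of dimension $\dim\ker M$, and~(\ref{equniv}) follows. \qed

The third horizontal parity is used in the links: the middle node needs two spare coordinates to absorb the two unwanted equations in~(\ref{half}). For $h=2$ it would have only one.

\begin{example}
\label{exchar}
Apply Theorem~\ref{universal} to the $1\times 1$ matrix $M=(2)$. The resulting pattern has larger deficiency in characteristic 2 than in characteristic 3. So, one of its subsets is correctable by an $EP(m,2;n,3;0)$ code in characteristic 3, but by no such code in characteristic 2. The independence of the characteristic, which was proven for $v=h=2$ in~\cite{bdggl} and derived there in general from a conjecture, therefore fails for $v=2$ and $h=3$.
\end{example}

\subsection{Classification of the Parameters}
\label{class}

\begin{theorem}
\label{dichotomy}
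Fix $v,h\geq 1$, $g\geq 0$ and the characteristic. Consider the problem of deciding, given $m$, $n$ and $E$, whether an MR $EP(m,v;n,h;g)$ code corrects $E$.
\begin{enumerate}
\item If $(v-1)(h-1)\leq 1$, the problem is solvable in deterministic polynomial time, even when $g$ is part of the input.
\item If $(v-1)(h-1)\geq 2$, the problem is equivalent, under deterministic polynomial time Turing reductions, to Edmonds' problem in the same characteristic.
\end{enumerate}
\end{theorem}

\pf If $v=1$ or $h=1$, then $\nu(E)=0$ if and only if $E$ is regular~\cite{ghk}, and regularity can be tested in polynomial time~\cite{bgm}. So $\nu(E)$ can be computed greedily. The case $v=h=2$ is Theorem~\ref{correct}. By~(\ref{mr}), this proves the first part.

For the second part, computing $\nu(E)$ is an instance of Edmonds' problem, since $H_E$ is a symbolic matrix. Conversely, assume that we can decide whether $\nu(E)\leq g$. Adding to $E$ a $(v+1)\times(h+1)$ block in new rows and columns raises the deficiency by one. Adding $g$ such blocks, we can decide whether $\nu(E)=0$, and hence we can compute $\nu(E)$. For $v=2$ and $h=3$, Theorem~\ref{universal} then solves Edmonds' problem.

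The remaining cases follow by the coning operation of~\cite{knn,bdggl}, which we recall. Given $E$, add a completely erased row, say row $m$, and pass from $v$ to $v+1$. Modulo $u_m$, the new vertical parities are $v$ generic parities on the old rows. The remaining vertical parity expresses row $m$ as a fixed linear combination of the old rows, so this row satisfies the horizontal parities automatically. Hence the deficiency is unchanged. The same holds for columns. Up to transposition, every pair with $(v-1)(h-1)\geq 2$ is reached from $(2,3)$ in this way. \qed

Edmonds' problem has a simple randomized algorithm. No deterministic polynomial time algorithm is known for it, and in characteristic 0 such an algorithm would imply new circuit lower bounds~\cite{ki}.

\section{Conclusions}
\label{concl}

We have determined, for all $v$ and $h$, how hard it is to recognize the erasure patterns that product and extended product codes can correct. For two parities per row and per column we obtained a deterministic polynomial time algorithm and an exact formula. Both rest on the fact that array component codes bring no advantage in this case. With one more parity in either direction, the problem contains the rank computation of every symbolic matrix, and its answer depends on the characteristic.

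Algorithm~\ref{alg} is far from practical, since its matrix has up to $27m^6n^5$ columns, and it does not produce the orientation whose existence it decides. A fast combinatorial algorithm that finds this orientation remains to be found.

\end{document}
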